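\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\alfs}{\alpha_s}
\newcommand{\VUV}{V_{\rm UV}}
\newcommand{\VPV}{V_{\rm PV}}
\newcommand{\Aan}{A_{\rm an}}
\newcommand{\At}{\tilde A}
\newcommand{\NN}{{\cal N}}
\newcommand{\CC}{{\cal C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{titlepage}
\vskip1.5cm
\begin{center}
\Large\bf
The ``Coulomb+Linear'' Potential to All Orders of\\
Perturbative QCD and Application to\\ Renormalon Subtraction
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
\noindent
At each fixed order of log resummation, the UV part of the static QCD potential is known to have a ``Coulomb+linear'' form. The resulting sequence of predictions, like its generalizations by Fourier and dual-space transforms, fails to converge when singularities survive in the Borel plane of the momentum-space series. We remove this limitation. We assume only that the scheme-invariant Borel transform of that series is analytic in a doubly cut plane and obeys a growth bound. The renormalons on the cuts may be infinite in number and of unknown form. From the first $k+1$ perturbative coefficients we construct approximants to the Wilson coefficient, its ``Coulomb'' part and the principal-value sum. We prove that they converge at every distance, with error $\exp[-(c-o(1))\sqrt{k\log k}\,]$. The constant $c$ is explicit, and no method can improve it for the Wilson coefficient on this class of series. If the IR cut starts beyond $u=1$, the ``Coulomb+linear'' relation holds for the all-order limits, and the slope is given by a geometrically convergent series. We apply the results to the singlet potential, to general single-scale observables, and to a potential defined at finite time, for which the cut-off dependence is smaller by almost one more power.
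\end{abstract}
\vfil
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

It has been known for over twenty years that perturbative QCD produces a linear term in the static potential once logarithms are resummed \cite{Sumino0305}. The central statement, as presented in Sumino's lecture \cite{Lecture}, is
\begin{equation}
\VUV(r;\mu_f)-\bigl[V_C(r)+\sigma r\bigr]={\rm const.}+\OO(\mu_f^3r^2).
\label{old}
\end{equation}
Here $\VUV$ is the Fourier integral of the momentum-space potential $-4\pi C_F\alpha_V(q)/q^2$ over $q>\mu_f$. The ``Coulomb'' part $V_C$ and the slope $\sigma$ do not depend on the factorization scale $\mu_f$. In Eq.~(\ref{old}) the series for $\alpha_V$ is truncated at a fixed logarithmic order, N$^k$LL.

The relation has since been used to determine $\alfs$ \cite{TKKS} and has been extended to other observables in the large-$\beta_0$ approximation \cite{MST}. Its most general descendants are the Fourier-transform (FTRS) and dual-space (DSRS) methods of renormalon subtraction \cite{FTRS,DSRS}. Their convergence as $k\to\infty$ rests on the assumption that the transform removes every singularity from the Borel plane, together with an assumption on the roots of the beta function. If a singularity survives, the sequence does not converge (Sec.~2.2 of \cite{FTRS}). Singularities are expected to survive in QCD. There are UV renormalons and instantons \cite{Beneke}, and the IR renormalon at $u=3/2$ is only weakened in $\alpha_V$. Finding a complete subtraction for the potential was left as an open task in \cite{ST}.

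Two questions therefore arise:
(1) Do $\VUV$, $V_C$ and $\sigma$ have all-order values that satisfy Eq.~(\ref{old})?
(2) How well can these values be computed from finitely many perturbative coefficients?

Other approaches treat related problems. Those of \cite{Lee,Takaura,ALP,Kronfeld} handle a finite number of renormalons of known form, and \cite{BT} removes the leading renormalon using the gradient flow. Closest to the present work, apart from \cite{FTRS,DSRS}, is the conformal expansion of Caprini and Fischer \cite{CF}, which can converge to the principal value of a Borel integral. Its $n$-th expansion function decreases as $\exp(-{\rm const.}\sqrt{n/\alfs})$. With coefficients growing as $e^{C\sqrt n}$, convergence is therefore limited to sufficiently small coupling. That expansion involves no factorization scale and does not address Eq.~(\ref{old}).

We answer both questions for a class of series that allows all the singularities mentioned above. The idea is to apply the conformal expansion only to the momentum-space series and to keep the Fourier kernel exact. The kernel falls off factorially in the Borel plane. This gives convergence at all distances, at a rate faster than $e^{-C\sqrt k}$ for any $C$, and we determine the optimal rate. The class is specified by a hypothesis, (H) below. Like other statements on the Borel plane of QCD, (H) has not been derived from the Lagrangian. The results of Secs.~2 and 3 are proven given (H). In Sec.~4 we use the usual renormalon arguments to locate the cuts.

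Sec.~2 states the construction and the result. Sec.~3 gives the derivation, and Sec.~4 the applications. We conclude in Sec.~5. Two estimates of integrals are proven in the Appendices.

\section{Quick Overview of the Result}

\subsection{What is the input?}

We write $\Lambda$ for $\Lambda_{\overline{\rm MS}}$ and use the conventions
\begin{equation}
\alpha_V(q)=\alfs(q)\sum_{n\ge0}a_n\Bigl(\frac{\alfs(q)}{4\pi}\Bigr)^n,
\qquad
\frac{d\alfs}{d\log\mu^2}=-\alfs\sum_{n\ge0}\beta_n\Bigl(\frac{\alfs}{4\pi}\Bigr)^{n+1}.
\end{equation}
Set
\begin{equation}
L=\log\frac{q^2}{\Lambda^2},\qquad D=-\frac{d}{dL},\qquad
\delta=\frac{\beta_1}{\beta_0^2},\qquad \NN=\frac{4\pi C_F}{\beta_0}.
\end{equation}
We take $\delta\ge0$, which holds for up to eight flavors. Let $A(L)$ be the two-loop running coupling, normalized as $\beta_0\alfs/(4\pi)$:
\begin{equation}
L=\frac1A-\delta\log\Bigl(\frac1A+\delta\Bigr),\qquad DA=A^2(1+\delta A).
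\label{twoloop}
\end{equation}
It is finite for $L>L_*\equiv-\delta\log\delta$, with $L_*=0$ if $\delta=0$. Throughout we take $L_f\equiv\log(\mu_f^2/\Lambda^2)>L_*$.

Since $D^nA=n!\,A^{n+1}+\cdots$, the perturbative series can be rearranged in a unique way as
\begin{equation}
\alpha_V(q)=\frac{4\pi}{\beta_0}\sum_{n\ge0}b_n\,D^nA(L),
\qquad b(u)\equiv\sum_{n\ge0}b_nu^n .
\label{defb}
\end{equation}
This involves no approximation of the beta function, whose higher coefficients enter the $b_n$. The real number $b_n$ is fixed by $a_0,\dots,a_n$ and $\beta_0,\dots,\beta_n$, which are the N$^n$LL data. For instance, $\beta_0\alfs/(4\pi)=A+(\beta_2/\beta_0^3)A^3+\cdots$ gives
\begin{equation}
b_0=1,\qquad b_1=\frac{a_1}{\beta_0},\qquad
b_2=\frac12\Bigl(\frac{a_2}{\beta_0^2}+\frac{\beta_2}{\beta_0^3}-\frac{\delta a_1}{\beta_0}\Bigr).
\label{b012}
\end{equation}
Up to a known factor, $b(u)$ is the scheme-invariant Borel transform of \cite{BYZ,Grunberg}. In the large-$\beta_0$ approximation, $\delta=0$ and $b(u)=e^{5u/3}$. The value $b_0=1$ will not be needed.

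Let $u_->0$ and $u_+\ge1/2$, and let $\Omega$ be the $u$-plane cut along $(-\infty,-u_-]$ and $[u_+,\infty)$. It is mapped onto the unit disc by
\begin{equation}
w(u)=\frac{\sqrt{1+u/u_-}-\sqrt{1-u/u_+}}{\sqrt{1+u/u_-}+\sqrt{1-u/u_+}},
\qquad
u=\frac{4w}{(1-w)^2/u_-+(1+w)^2/u_+}.
\label{map}
\end{equation}
Our assumption is the following.
\begin{itemize}
\item[(H)] $b(u)$ is analytic in $\Omega$, and $|b(u)|\le M\exp\bigl[\kappa/(1-|w(u)|)\bigr]$ there for some constants $M$ and $\kappa$.
\end{itemize}
The bound holds, for example, if $|b(u)|\le Ce^{C|u|}(1+d^{-N})$ for some $N$, where $d$ is the distance from $u$ to the cuts.\footnote{Eq.~(\ref{map}) gives $|u|\le C/(1-|w|)$, and Koebe's distortion theorem gives $1/d\le C/(1-|w|)^2$. Here and below $C$ denotes a positive constant whose value may change from place to place.} Thus (H) admits infinitely many poles and branch points, and we need not know their normalizations or anomalous dimensions. It also includes the situation assumed in \cite{FTRS,DSRS}: with one-loop running, for example, a convergent momentum-space series means that $b$ is entire and of exponential type.

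\subsection{The approximants}

Expand $b=\sum_nc_nw^n$ and truncate:
\begin{equation}
b^{(k)}(u)=\sum_{n=0}^kc_n\,w(u)^n=b(u)+\OO(u^{k+1}).
\label{trunc}
\end{equation}
This function is determined by $b_0,\dots,b_k$. The Fourier transform to position space is represented by the kernel
\begin{equation}
K(u)=\frac2\pi\int_0^\infty\frac{dx}{x}\,x^{-2u}\sin x=\frac{1}{\Gamma(1+2u)\cos\pi u},
\end{equation}
continued from $|\re u|<1/2$. Let $\CC_s$ be the contour formed by the two rays $u=s+\rho e^{\pm i\pi/4}$, $\rho\ge0$, oriented upwards. We define a weight function
\begin{equation}
\omega^{(k)}(x)=\int_{\CC_{3/8}}\frac{du}{2\pi i}\,x^{2u}K(u)\,b^{(k)}(u).
\label{weight}
\end{equation}
For $b^{(k)}=1$, summing the residues of $K$ gives $\omega=(\sin x)/\pi$. The approximants are
\begin{align}
\VUV^{(k)}(r;\mu_f)&=-\frac{\NN}{r}\int_{L_f}^\infty dL\;\omega^{(k)}(qr)\,A(L),
\label{defUV}\\
V_C^{(k)}(r)&=-\frac{\NN}{r}\int_{-\infty}^\infty dL\;\omega^{(k)}(qr)\,\Aan(L),
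\label{defC}\\
\sigma^{(k)}&=\frac{2\pi C_F}{\beta_0}\,\Lambda^2\,\frac{e^{-\delta}}{\Gamma(1+\delta)}\;b^{(k)}(1),
\label{defsigma}\\
\VPV^{(k)}(r)&=-\frac{\NN}{r}\,\re\!\int_0^{\infty e^{i\pi/4}}\!du\,(\Lambda r)^{2u}K(u)\,b^{(k)}(u)\,\At(u).
\label{defPV}
\end{align}
Here $\At(u)=(u/e)^{\delta u}/\Gamma(1+\delta u)$. The function $\Aan$ is $A$ with its Landau singularities removed \cite{SS}; it is given in Eq.~(\ref{Aan}).

Eq.~(\ref{defUV}) is a Wilson coefficient with a hard cut-off. It is real, involves the coupling only at $q>\mu_f$, and needs no prescription for any singularity. A cut-off on the argument of $\alpha_V(q)$, as in \cite{Lecture}, would leave the IR renormalons of $\alpha_V$ itself in place. For this reason we first move the derivatives in Eq.~(\ref{defb}) onto the Fourier factor and then impose the cut-off. At finite order the two cut-offs differ only by ${\rm const.}+\OO(\mu_f^3r^2)$; see Sec.~\ref{sec:finite}. Eq.~(\ref{defPV}) is the principal-value sum in the scheme-invariant Borel representation.

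Weight functions of this kind were introduced in the large-$\beta_0$ approximation in \cite{Neubert}. Beyond that approximation they were combined with logarithmic derivatives of the coupling in \cite{Cvetic}, and with a cut-off in \cite{Takaura}.

\subsection{The all-order relation}

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\smallskip
{\bf Theorem.} Assume (H) and put $g=\sqrt{u_+u_-}$.
\begin{itemize}
\item[(a)] For every $r>0$, each of $\VUV^{(k)}$, $V_C^{(k)}$ and $\VPV^{(k)}$ has a limit $V$ as $k\to\infty$, and
\begin{equation}
r\,|V^{(k)}-V|\le\exp\Bigl[-(1-o(1))\sqrt{2g\,k\log k}\,\Bigr]
\label{rate}
\end{equation}
uniformly on compact intervals of $r>0$. Each limit has the full perturbative series of the potential as its asymptotic expansion for $r\to0$.
\item[(b)] If $u_+>1$, then $\sigma^{(k)}$ has a limit $\sigma$, with $|\sigma^{(k)}-\sigma|\le\Lambda^2\,w(1)^ke^{\OO(\sqrt k)}$. For $\mu_fr\le1$ the limits satisfy
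\begin{equation}
\VUV(r;\mu_f)-\bigl[V_C(r)+\sigma r\bigr]={\rm const.}+\OO\bigl(\mu_f^{2s}r^{2s-1}\bigr)
\label{new}
\end{equation}
for any $s<\min(u_+,3/2)$. One may take $s=3/2$ if $u_+\ge3/2$ and $b$ is bounded near $u=3/2$. One may take any $s<2$ if $u_+\ge2$ and $b(3/2)=0$.
\item[(c)] The rates are optimal. Any rule that estimates $r\VUV$ or $r\VPV$ at given $r$ and $\mu_f$ from $b_0,\dots,b_k$ errs by at least $\exp[-(1+o(1))\sqrt{2gk\log k}\,]$ for some $b$ analytic in $\Omega$ with $b_0=1$ and $|b|\le2$. For $\sigma$ the corresponding lower bound is ${\rm const.}\times\Lambda^2w(1)^k$.
\end{itemize}
\smallskip
\end{minipage}}
\end{center}

Part (b) with $s=3/2$ is Eq.~(\ref{old}) for the complete, divergent perturbative series. Part (a) provides the convergence that FTRS and DSRS lose when singularities survive. No condition on the roots of the beta function appears, since only the two-loop coupling is ever continued to complex scales.

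The renormalization scheme enters Eq.~(\ref{defb}) only through the value of $\Lambda$. The change $\Lambda^2\to e^c\Lambda^2$ sends $b(u)\to e^{-cu}b(u)$ and preserves (H). By the formulas of Sec.~3, the limits $V_C$, $\sigma$ and $\VPV$ are then unchanged, and so is $\VUV$ at fixed $\mu_f/\Lambda$.

\section{Derivation in More Detail}

\subsection{The two-loop coupling as an average of one-loop couplings}

For $0<\theta<\pi$ define
\begin{equation}
\tau(\theta)=L_*-\delta\Bigl(1-\theta\cot\theta+\log\frac{\theta}{\sin\theta}\Bigr)\le L_* .
\end{equation}
Then, for $L>L_*$ and $\re u>0$,
\begin{equation}
A(L)=\int_0^\pi\frac{d\theta}{\pi}\,\frac{1}{L-\tau(\theta)},
\qquad
\At(u)=\int_0^\pi\frac{d\theta}{\pi}\,e^{u\tau(\theta)} .
\label{average}
\end{equation}
The second formula is the steepest-descent form of Hankel's integral \cite{Temme}. Both are trivial for $\delta=0$.

For $\delta>0$ put $z=1/A+\delta$, so that Eq.~(\ref{twoloop}) reads $L=\phi(z)\equiv z-\delta-\delta\log z$. On the curve $z=\delta\theta e^{i\theta}/\sin\theta$, $-\pi<\theta<\pi$, we have $\phi(z)=\tau(|\theta|)$. The real part of $dz/z$ cancels between $\theta$ and $-\theta$, so
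\begin{equation}
\int_0^\pi\frac{d\theta}{\pi}\,f(\tau(\theta))=\int\frac{dz}{2\pi i\,z}\,f(\phi(z)).
\end{equation}
For $f(\phi)=e^{u\phi}$ with $u>0$, Hankel's formula gives $\At(u)$, and the equality extends to $\re u>0$ by analyticity. For $f(\phi)=1/(L-\phi)$ we close the curve to the right. In that region $\im\phi=|z|\sin\theta-\delta\theta$ vanishes only on the real axis. The only pole is therefore the real solution $z>\delta$ of $\phi(z)=L$, which contributes $1/[z\phi'(z)]=1/(z-\delta)=A$. This proves Eq.~(\ref{average}).

It follows that
\begin{equation}
|\At(u)|\le e^{L_*\re u},\qquad A(L)=\int_0^\infty dv\,e^{-vL}\At(v).
\label{laplace}
\end{equation}
Removing the Landau pole from each one-loop coupling in the average gives
\begin{equation}
\Aan(L)=\int_0^\pi\frac{d\theta}{\pi}\left[\frac1{L-\tau(\theta)}-\frac1{e^{L-\tau(\theta)}-1}\right].
\label{Aan}
\end{equation}
This function lies between 0 and 1 for all real $L$. For $L>L_*$,
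\begin{equation}
A(L)-\Aan(L)=\sum_{m\ge1}\At(m)\,e^{-mL}.
\label{landau}
\end{equation}

\subsection{The potentials as contour integrals}

In this subsection $b$ is a polynomial in $w$, hence bounded in $\Omega$, and we drop the label $(k)$. Stirling's formula gives
\begin{equation}
|K(u)|\le C\,|u|^{-1/2}\bigl(2|u|/e\bigr)^{-2\re u}
\qquad(\re u\ge-1/4,\ |\im u|\ge1).
\label{stirling}
\end{equation}
Indeed, the growth $e^{2|\im u|\,|\arg u|}$ of $1/\Gamma(1+2u)$ is compensated by $1/\cos\pi u$. By this bound, horizontal segments at large $|\im u|$ do not contribute in the deformations below.

We first straighten the contour in Eq.~(\ref{weight}) to the line $\re u=3/8$, on which $K=\OO(|u|^{-5/4})$. Next let $\epsilon=\min(1/8,u_-/2)$ and
\begin{equation}
\omega_1(x)=\int_{\re u=-\epsilon}\frac{du}{2\pi i\,u}\,x^{2u}K(u)b(u).
\end{equation}
This integral converges absolutely and is $\OO(x^{-2\epsilon})$. Moving its contour to $\re u=3/8$ changes it by a constant, so $d\omega_1(qr)/dL=\omega(qr)$. Therefore
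\begin{equation}
\int_{L_f}^\infty dL\,\omega(qr)A(L)=-\omega_1(\mu_fr)A(L_f)+\int_{L_f}^\infty dL\,\omega_1(qr)\,DA(L),
\end{equation}
which shows that the oscillatory integral (\ref{defUV}) exists. On the right we insert $\omega_1$, interchange the absolutely convergent integrations, and undo the partial integration. For $\re u<0$ the $L$ integral becomes, by Eq.~(\ref{laplace}),
\begin{equation}
H(u)\equiv\int_{L_f}^\infty dL\,e^{u(L-L_f)}A(L)=\int_0^\infty dv\,\frac{\At(v)\,e^{-vL_f}}{v-u}.
\label{defH}
\end{equation}
The last form is analytic off $[0,\infty)$ and is bounded by $A(L_f)$ divided by the distance to this half-line. Bending the contour to the right, we obtain
\begin{equation}
\VUV(r;\mu_f)=-\frac{\NN}{r}\int_{\CC_{-\epsilon}}\frac{du}{2\pi i}\,(\mu_fr)^{2u}K(u)\,b(u)\,H(u).
\label{repUV}
\end{equation}

The difference of the integrals in Eqs.~(\ref{defUV}) and (\ref{defC}) is
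\begin{equation}
\int_{L_f}^\infty dL\,\omega(qr)\,[A(L)-\Aan(L)]-\int_{-\infty}^{L_f}dL\,\omega(qr)\,\Aan(L).
\end{equation}
With $\omega$ written as an integral on $\re u=3/8$, both double integrals converge absolutely. In particular $V_C$ exists. Using Eq.~(\ref{landau}) and bending the contour back, we find
\begin{align}
\VUV(r;\mu_f)-V_C(r)&=-\frac{\NN}{r}\int_{\CC_{3/8}}\frac{du}{2\pi i}\,(\mu_fr)^{2u}K(u)\,b(u)\,R(u),
\label{repdiff}\\
R(u)&=\sum_{m\ge1}\frac{\At(m)\,e^{-mL_f}}{m-u}-\int_0^\infty dy\,e^{-uy}\Aan(L_f-y).
\label{defR}
\end{align}
In the half-plane $\re u>0$, the only singularities of $R$ are the simple poles at $u=1,2,\dots$. Away from them $R$ is bounded for $\re u\ge3/8$, uniformly in $L_f\ge L_*+1$.

\subsection{Convergence at all distances}

Consider a ray $u=s+\rho e^{i\pi/4}$ with $-u_-<s<u_+$. Let $F$ be continuous on it, and suppose that for some $p>0$
\begin{equation}
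|F(u)|\le C\exp\Bigl(-\frac{p}{\sqrt2}\,\rho\log\rho+C\rho\Bigr).
\label{Fbound}
\end{equation}
In Appendix A we prove that
\begin{equation}
\int_0^\infty d\rho\,|F(u)|\,|w(u)|^n\le\exp\Bigl[-(1-o(1))\sqrt{p\,g\,n\log n}\,\Bigr].
\label{decay}
\end{equation}
By Eqs.~(\ref{laplace}) and (\ref{stirling}), the functions multiplying $b$ in Eqs.~(\ref{defPV}), (\ref{repUV}) and (\ref{repdiff}) satisfy Eq.~(\ref{Fbound}) with $p=2$. The distance $r$ affects only the constant $C$. The lower rays follow by complex conjugation.

On the other hand, Cauchy's estimate on the circle $|w|=1-n^{-1/2}$ and (H) give, for $n\ge2$,
\begin{equation}
|c_n|\le Me^{\kappa\sqrt n}\,(1-n^{-1/2})^{-n}=e^{\OO(\sqrt n)}.
\label{cn}
\end{equation}
Since $\sqrt n=o(\sqrt{n\log n})$, the product of the bounds (\ref{decay}) and (\ref{cn}) is summable for all values of $\kappa$ and $r$. Its sum over $n>k$ is bounded by the right side of Eq.~(\ref{rate}). By dominated convergence, the limits are given by Eqs.~(\ref{defPV}), (\ref{repUV}) and (\ref{repdiff}) with the full function $b$. The limit $V_C$ is independent of $\mu_f$ because each $V_C^{(k)}$ is. The same argument allows us to shift contours term by term in $w^n$ and then sum over $n$.

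It remains to identify the expansion for $r\to0$. By Eq.~(\ref{defH}), $H$ has a logarithmic singularity at $u=0$ and the discontinuity $2\pi i\At(u)e^{-uL_f}$ across the positive axis. We collapse $\CC_{-\epsilon}$ onto the interval $[0,3/8]$ and the rays $\CC_{3/8}$. This gives
\begin{equation}
-\frac{r}{\NN}\,\VUV=\int_0^{3/8}du\,(\Lambda r)^{2u}K(u)b(u)\At(u)+\OO(r^{3/4}).
\end{equation}
The same formula holds for $V_C$ by Eq.~(\ref{repdiff}), and for $\VPV$ by shifting its ray. Write $Kb=\sum_ne_nu^n$ and $L_r=-\log(\Lambda r)^2$. By Taylor's formula and Eq.~(\ref{laplace}), the right side equals
\begin{equation}
\sum_{n=0}^Ne_n\,D^nA(L_r)+\OO(L_r^{-N-2})
\end{equation}
for every $N$. This is the perturbative series in position space, because the Fourier transform acts on Eq.~(\ref{defb}) order by order as $K(D)$. Part (a) is proven.

\subsection{The linear term and the remainder}

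Let $u_+>1$. Then $0<w(1)<1$, and the bound on $|\sigma^{(k)}-\sigma|$ follows from Eq.~(\ref{cn}).\footnote{The convergence of $\sigma^{(k)}$ needs only the analyticity of $b$ in $\Omega$. Without the growth bound the error is $w(1)^ke^{o(k)}$.} The limit is
\begin{equation}
\sigma=\frac{\NN}{2}\,\Lambda^2\At(1)\,b(1)
=\frac{2\pi C_F}{\beta_0}\,\Lambda^2\,\frac{e^{-\delta}}{\Gamma(1+\delta)}\,b(1).
\label{sigma}
\end{equation}

In Eq.~(\ref{repdiff}) we move the contour to $\CC_s$ with $1<s<\min(u_+,3/2)$. We cross the pole of $K$ at $u=1/2$, with residue $-1/\pi$, and the pole of $R$ at $u=1$, with residue $-\At(1)\Lambda^2/\mu_f^2$. Since $K(1)=-1/2$, the result is the exact identity
\begin{equation}
\VUV-V_C=-\frac{\NN}{\pi}\,\mu_f\,b(\tfrac12)R(\tfrac12)+\sigma r
-\frac{\NN}{r}\int_{\CC_s}\frac{du}{2\pi i}\,(\mu_fr)^{2u}K(u)b(u)R(u).
\label{exact}
\end{equation}
The first term does not depend on $r$. In the second, $\mu_f$ has canceled between $(\mu_fr)^2$ and the residue of $R$. In the third, $|(\mu_fr)^{2u}|\le(\mu_fr)^{2s}$ for $\mu_fr\le1$, and the remaining factor is integrable. This proves Eq.~(\ref{new}), with a bound that is uniform in $L_f\ge L_*+1$.

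If $u_+\ge2$ and $b(3/2)=0$, the pole of $K$ at $u=3/2$ is canceled. The contour can then be moved to any $\CC_s$ with $1<s<2$.

Finally, suppose that $u_+\ge3/2$ and that $b$ is bounded near $3/2$. Choose $s=3/2-1/\ell$ with $\ell=4+|\log\mu_fr|$, so that $(\mu_fr)^{2s}\le e^2(\mu_fr)^3$. On the part $\rho\le1$ of the rays we have $|KbR|\le C/(\rho+1/\ell)$. Its contribution to the integral is at most
\begin{equation}
C(\mu_fr)^3\int_0^1d\rho\,\frac{e^{-\sqrt2\,\rho\ell}}{\rho+1/\ell}=\OO\bigl((\mu_fr)^3\bigr).
\end{equation}
On the part $\rho\ge1$, (H) and Eq.~(\ref{wlarge}) give $|b|\le Ce^{C\rho}$ uniformly in $s$. By Eq.~(\ref{stirling}) this part is also $\OO((\mu_fr)^3)$. This completes part (b). Part (c) is proven in Appendix B.

\subsection{Relation to the finite-order formulas}
\label{sec:finite}

An ordinary N$^k$LL prediction is obtained by truncating Eq.~(\ref{defb}), that is, by taking for $b$ a polynomial in $u$. Such a $b$ satisfies (H). Let us check that our limits then agree with the quantities of \cite{Lecture}.

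For $b=1$ and $\delta=0$, evaluating the pole terms in the contour formula for $V_C$ in \cite{Lecture} gives the principal-value Fourier integral minus $\NN(1-\cos\Lambda r)/r$. The subtracted term is the principal-value Fourier integral of the Landau pole $A-\Aan=\Lambda^2/(q^2-\Lambda^2)$. The result therefore equals Eq.~(\ref{defC}). Eq.~(\ref{sigma}) gives $2\pi C_F\Lambda^2/\beta_0$, again as in \cite{Lecture}. The formulas there are linear in $\alpha_V$, so the agreement extends to $\delta>0$ by Eq.~(\ref{average}). It extends to polynomial $b$ because, in both formulations, $b$ acts on $V_C$ and $\sigma$ as $b(\partial/\partial\log\Lambda^2)$.

For $b=1$ the two definitions of $\VUV$ coincide. A polynomial acts on our $r\VUV$ as
\begin{equation}
b\Bigl(\frac{\partial}{\partial\log r^2}\Bigr)
=b\Bigl(\frac{\partial}{\partial\log\Lambda^2}+\frac{\partial}{\partial\log\mu_f^2}\Bigr),
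\end{equation}
whereas in \cite{Lecture} the $\mu_f$ derivative is absent. The extra terms are derivatives of $A(L_f)\sin\mu_fr$. They change $\VUV$ by ${\rm const.}+\OO(\mu_f^3r^2)$. Hence Eq.~(\ref{new}) contains Eq.~(\ref{old}) for this truncation.

The finite-order slope is proportional to $b_0+\dots+b_k$. This has no limit if $b$ has a singularity in $|u|<1$ or a pole at $u=-1$. For a single UV renormalon, $b=1/(1+u)$, it takes the values $1,0,1,0,\dots$. The sequence $b^{(k)}(1)$ instead tends to $1/2$ geometrically.

\section{Application to Renormalon Subtraction}

To apply the Theorem one needs $u_\pm$. In this section we take them from the standard correspondence between renormalons and operators \cite{Beneke}, and we continue to assume (H).

\subsection{The singlet potential}

First we neglect the dependence of IR contributions on the octet--singlet splitting $\Delta V$, as is done in the renormalon analysis of \cite{Lecture}. The $u=1/2$ renormalon is then absent from $\alpha_V$, and the first IR singularity is at $u=3/2$ \cite{ST}. The first UV renormalon allowed by power counting is at $u=-1$. Thus $u_+=3/2$ and $u_-=1$.\footnote{The same map was used for the position-space Borel transform in \cite{Lee}.} The ambiguity of $\alpha_V$ at $u=3/2$ is of order $\alfs(q)^2(\Lambda/q)^3$ \cite{ST}. It corresponds to a singularity $(3/2-u)\log(3/2-u)$ in $b$, which is bounded. All parts of the Theorem apply, with $s=3/2$.

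In this case $u=12w/(5-2w+5w^2)$, and the series for the slope begins as
\begin{equation}
\sigma=\frac{2\pi C_F}{\beta_0}\,\frac{\Lambda^2e^{-\delta}}{\Gamma(1+\delta)}
\left[1+\frac{12}{5}\,b_1w_1+\frac{24b_1+144b_2}{25}\,w_1^2+\cdots\right],
\qquad w_1=\frac{\sqrt6-1}{\sqrt6+1},
\end{equation}
with $b_1$ and $b_2$ from Eq.~(\ref{b012}). Asymptotically, each further loop reduces the error bound by the factor $w_1\approx0.42$.

When $\Delta V$ is taken into account, the singlet potential is expected to have another renormalon at $u=1/2$, with an ambiguity of order $\alfs(1/r)^2\Lambda$ \cite{ST}. This ambiguity depends on $r$ and so survives the Fourier transform. We remove the IR divergences in an RG-invariant way, for example by scheme (A) of \cite{ST}, and set $u_+=1/2$. Part (a) still applies. It gives a convergent subtraction of all IR renormalons of the singlet potential, including this one, without knowledge of their form. Part (b) does not apply, and we do not claim that the singlet potential alone has an all-order linear term in this case.

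\subsection{The potential at finite time}

The singularity at $u=1/2$ just described comes from the propagation of the octet state over long times. It is avoided by a Wilson loop $W(r,T)$ of fixed shape. For $\xi>0$ define
\begin{equation}
U(r)=-\frac{\partial}{\partial T}\log W(r,T)\Big|_{T=\xi r}.
\end{equation}
This is a gauge-invariant function of one scale, and it tends to the static energy as $\xi\to\infty$. The cusp divergences drop out of the derivative, and there are no IR divergences. A small loop has an expansion in local operators that starts with the gluon condensate \cite{Shifman}. The only ambiguity of $U$ below order $\Lambda^4$ is therefore the $r$-independent self-energy of the sources.

Define $b$ from the Fourier transform of $U$ as before. Then $Kb$ has a simple pole at $u=1/2$ and no other singularity on $[0,2)$. It follows that $u_+=2$ and $b(3/2)=0$. The last case of part (b) gives, for any $\eta>0$,
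\begin{equation}
U_{\rm UV}(r;\mu_f)-\bigl[U_C(r)+\sigma_U\,r\bigr]
={\rm const.}+\OO\bigl(\mu_f^4r^3\,(\mu_fr)^{-\eta}\bigr).
\label{finiteT}
\end{equation}
Here no effect of $\Delta V$ has been neglected, and the $\mu_f^3r^2$ term of Eq.~(\ref{old}) is absent.

These properties can be checked in the large-$\beta_0$ approximation. The Borel-transformed propagator $1/(k^2)^{1+u}$ equals $\Gamma(1-u)(x^2)^{u-1}/[4^{1+u}\pi^2\Gamma(1+u)]$ in position space. Integrating it over pairs of parallel sides of the rectangle, differentiating in $T$ and dividing by $K$, we obtain
\begin{align}
b(u)&=\frac{2e^{5u/3}}{\sqrt\pi}\,\frac{\Gamma(1-u)}{\Gamma(\frac12-u)}\,f(u),\\
f(u)&=\int_0^\xi dy\,(1+y^2)^{u-1}-\frac{\xi^{2u-1}}{2u-1}
+2(u-1)\,\xi\int_0^1dy\,(1-y)(\xi^2+y^2)^{u-2}.
\end{align}
One has $f(1)=0$ and $f'(1)=2\arctan\xi+2\arctan(1/\xi)=\pi$. Hence $b$ is regular at $u=1/2$ and $u=1$, vanishes at $u=3/2$, and has at most simple poles at $u=2,3,\dots$. Away from these poles it grows at most exponentially, so (H) holds. Moreover $b(1)=e^{5/3}$ for every $\xi$. In this approximation $\sigma_U$ is thus exactly the slope of the static potential. Beyond it, $\sigma_U$ may depend on $\xi$.

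\subsection{Other observables}

The proof of convergence uses the kernel only through Eq.~(\ref{Fbound}). In the DSRS method, a Wilson coefficient $X(Q)$ is the Laplace transform of a dual series, with parameters $a>0$ and $u'<0$ \cite{DSRS}. Define $b$ from the dual series as in Eq.~(\ref{defb}). Up to normalization, the principal-value sum is
\begin{equation}
X_{\rm PV}(Q)=\re\!\int_0^{\infty e^{i\pi/4}}\!du\,\Bigl(\frac{\Lambda^2}{Q^2}\Bigr)^{u}\,
\Gamma\bigl(-a(u+u')\bigr)\,b(u)\,\At(u).
\end{equation}
The reflection formula and Stirling's formula give Eq.~(\ref{Fbound}) with $p=a$. If $b$ satisfies (H), Eqs.~(\ref{decay}) and (\ref{cn}) show that replacing $b$ by $b^{(k)}$ gives a convergent sequence for every $Q>0$. Its error is at most $\exp[-(1-o(1))\sqrt{a\,g\,k\log k}\,]$. Anomalous dimensions, operator mixing and renormalons that miss the zeros of the dual transform need no separate treatment. For the convergence and its rate they matter only through $u_\pm$.

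\section{Concluding Remarks}

Under the hypothesis (H), we have extended the ``Coulomb+linear'' relation from fixed logarithmic order to the whole perturbative series. The slope is the value of the scheme-invariant Borel transform at $u=1$, Eq.~(\ref{sigma}). The Wilson coefficient and its ``Coulomb'' part are limits of explicit approximants at every distance. Parts (a) and (c) together determine, to leading order in the exponent, the best accuracy with which $k+1$ perturbative coefficients can fix the Wilson coefficient within this class.

The rates are asymptotic in $k$, and the $o(1)$ terms depend on $r$. Convergence at $r>\Lambda^{-1}$ concerns the sum of the perturbative series, and it does not imply that non-perturbative contributions are small there. The following questions remain.
\begin{itemize}
\item[(a)] How the approximants perform at the presently known order, $k=3$, in comparison with lattice data. We have made no numerical study.
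\item[(b)] Whether $\sigma_U$ has a limit as $\xi\to\infty$ beyond the large-$\beta_0$ approximation. Such a limit would define an all-order slope for the complete static energy.
\item[(c)] Whether the growth bound in (H) holds in QCD beyond a single bubble chain.
\end{itemize}

\appendix
\section*{Appendix A: Proof of Eq.~(\ref{decay})}

Expanding Eq.~(\ref{map}) for $u\to\infty$ in the upper half-plane gives
\begin{equation}
\log w(u)=\log w_\infty-\frac{ig}{u}+\OO(u^{-2}),
\qquad
w_\infty=\frac{\sqrt{u_+}+i\sqrt{u_-}}{\sqrt{u_+}-i\sqrt{u_-}}.
\label{wlarge}
\end{equation}
The number $w_\infty$ has modulus one and is not real. Fix $0<\eta<1$. By Eqs.~(\ref{Fbound}) and (\ref{wlarge}), for all sufficiently large $\rho$ on the ray,
\begin{equation}
|w|\le\exp\Bigl[-\frac{(1-\eta)g}{\sqrt2\,\rho}\Bigr],
\qquad
|F|\le e^{-\rho}\exp\Bigl[-\frac{(1-\eta)p}{\sqrt2}\,\rho\log\rho\Bigr].
\end{equation}
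Since $|w|<1$ in $\Omega$, we also have $|w|\le\exp[-1/(C+C\rho)]$ on the whole ray. The region $\rho\le n^{(1-\eta)/2}$ therefore contributes at most $C\exp[-n^{(1+\eta)/2}/C]$, which is negligible.

In the remaining region $\log\rho\ge\frac12(1-\eta)\log n$. Put
\begin{equation}
\rho=\rho_nt,\qquad
\rho_n=\sqrt{\frac{2gn}{p\log n}},\qquad
\lambda_n=\sqrt{\frac{p\,g\,n\log n}{2}} .
\end{equation}
Then $gn/\rho=\lambda_n/t$ and $\frac12p\rho\log n=\lambda_nt$. For large $n$ we obtain
\begin{equation}
|F|\,|w|^n\le e^{-\rho}\exp\Bigl[-\frac{(1-\eta)^2}{\sqrt2}\,\lambda_n\Bigl(t+\frac1t\Bigr)\Bigr].
\label{pointwise}
\end{equation}
As $t+1/t\ge2$, the integral over this region is at most $\exp[-(1-\eta)^2\sqrt{pgn\log n}\,]$. Since $\eta$ is arbitrary, Eq.~(\ref{decay}) follows. The estimate depends on $F$ only through the constants in Eq.~(\ref{Fbound}), which gives the uniformity in $r$.

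\section*{Appendix B: Proof of Part (c)}

For $n>k$ the two functions $b=1\pm w^n$ are bounded by 2 and have the same $b_0,\dots,b_k$. Any rule gives the same estimate for both. For one of them its error is therefore at least the modulus of the contribution of $w^n$. For $\sigma$, the choice $n=k+1$ gives the stated bound. This argument for the value of an analytic function at a point is standard; see \cite{CD} for optimal reconstruction in the Borel plane.

For $r\VUV$ the contribution of $w^n$ is $-(\NN/\pi)\,\im I_n$, where
\begin{equation}
I_n=\int du\,F(u)\,w(u)^n,\qquad F(u)=(\mu_fr)^{2u}K(u)H(u),
\end{equation}
and the integral runs along the upper ray of $\CC_{-\epsilon}$. We evaluate it by the saddle-point method, as was done in \cite{CF} for an exponential kernel.

Consider the sector $\pi/8\le\arg u\le3\pi/8$. Dominated convergence in Eq.~(\ref{defH}) gives $uH(u)\to-A(L_f)\ne0$ there. Hence $F$ has no zeros at large $|u|$, and $\log F=-2u\log u+\OO(|u|)$. Put $u=\rho_nz$, with $\rho_n$ and $\lambda_n$ as in Appendix A for $p=2$. By Eq.~(\ref{wlarge}),
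\begin{equation}
F\,w^n=w_\infty^n\,e^{\lambda_n\Psi_n(z)},\qquad
\Psi_n(z)\to\Psi(z)=-z-\frac iz .
\end{equation}
The functions $\Psi_n$ are analytic and converge uniformly on compact subsets of the sector, so their derivatives converge too. The limit has a non-degenerate critical point at $z_0=e^{i\pi/4}$, and $\Psi(tz_0)=-z_0(t+1/t)$. Along the ray, $\re\Psi$ thus has a strict maximum $-\sqrt2$ at $z_0$. By Hurwitz's theorem, $\Psi_n$ has a critical point $z_n\to z_0$.

Fix a small $y_0>0$. We replace the part $|t-1|\le y_0$ of the ray by the segment $z=z_n+z_0y$, $|y|\le y_0$, and two connecting pieces whose lengths in $z$ tend to zero. The connecting pieces and the rest of the ray contribute $\OO(e^{-(\sqrt2+\eta')\lambda_n})$ for some $\eta'>0$. For the former this follows from uniform convergence. For the latter it follows from Appendix A, using Eq.~(\ref{pointwise}) with $\eta$ small compared with $y_0^2$.

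On the segment,
\begin{equation}
\Psi_n=\Psi_n(z_n)-(z_0+o(1))\,y^2+\OO(y^3)
\end{equation}
uniformly in $n$, and $\re z_0>0$. Rescaling $y$ by $\lambda_n^{-1/2}$ and using dominated convergence, we find
\begin{equation}
I_n=w_\infty^n\,\rho_n\sqrt{\frac{\pi z_0}{\lambda_n}}\;e^{\lambda_n\Psi_n(z_n)}\,(1+o(1)).
\end{equation}
In particular $|I_n|=\exp[-(1+o(1))\sqrt{2gn\log n}\,]$.

The integral $I_{n+1}$ differs from $I_n$ by a factor $w(u)$ in the integrand. This factor is bounded by one and tends to $w_\infty$ uniformly on the segment, so $I_{n+1}=(w_\infty+o(1))I_n$. Since $w_\infty$ is not real, $I_n$ and $I_{n+1}$ cannot both be nearly real:
\begin{equation}
\max\bigl(|\im I_n|,|\im I_{n+1}|\bigr)\ge|I_n|/C
\end{equation}
for large $n$. Taking $n=k+1$ proves the bound for $\VUV$. For $\VPV$ we take $F=(\Lambda r)^{2u}K\At$ and use real parts in place of imaginary parts. Since $\log\At=\OO(|u|)$ in the sector, the same proof applies.

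\end{document}
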